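\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}}

\begin{document}

\title{On the minimizing movement scheme for signed vortex densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chapman--Rubinstein--Schatzman equation $\partial_t\mu=\dv(|\mu|\nabla h_\mu)$ describes a density of vortices of both signs, which move in their own field and annihilate when they meet. Ambrosio, Mainini and Serfaty introduced a minimizing movement scheme for it, based on a Wasserstein cost for signed measures.

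Their limit solves the equation only with $|\mu|$ replaced by an unknown measure $\varrho\geq|\mu|$, and it has remained open whether $\varrho=|\mu|$. We prove that equality holds. More precisely, in every dimension $d\geq 2$ we show that:\\
1) in a smooth bounded domain, for every finite signed measure as initial datum, the scheme is compact in $L^1$ and all its limits are entropy solutions of the exact equation;\\
2) the same is true in the whole space, for every compactly supported finite signed measure.
\end{abstract}

\section{Introduction}

Many evolution equations for positive measures are gradient flows for the Wasserstein distance, and their solutions can be constructed by minimizing movements, see \cite{JKO,AGS}. An example is the mean-field model for vortices in a superconductor due to Chapman, Rubinstein and Schatzman \cite{CRS} and to E \cite{E}:
\begin{equation}\label{e-crs}
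\partial_t\mu=\dv(|\mu|\nabla h_\mu),\qquad -\Delta h_\mu+h_\mu=\mu\ \text{ in }\Om,\qquad h_\mu=1\ \text{ on }\partial\Om .
\end{equation}
For $\mu\geq0$, Ambrosio and Serfaty \cite{AS} derived \eqref{e-crs} as the gradient flow of the energy
$$\Phi_\lambda(\mu)=\frac\lambda2|\mu|(\Om)+\frac12\int_\Om|\nabla h_\mu|^2+|h_\mu-1|^2,\qquad\lambda\geq0 .$$
Positive solutions in the whole space are studied in \cite{LZ,MZ,SV}.

In the physical model, however, $\mu$ has both signs. Its positive and negative parts move in opposite directions and lose mass when they meet. To treat this case, Ambrosio, Mainini and Serfaty \cite{AMS} introduced a transport cost that allows cancellation, and the corresponding minimizing movement scheme. For planar data in $L^4$, they proved that the discrete solutions $\mu_\tau$ converge, along subsequences, to a solution of
\begin{equation}\label{e-ams}
\partial_t\mu=\dv(\one_\Om\,\varrho\,\nabla h_\mu),\qquad \varrho\geq|\mu| .
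\end{equation}
They also obtained a similar result in the whole plane. The unknown measure $\varrho$ appears because $\mu\mapsto|\mu|$ is not weakly continuous. If the two signs form finer and finer layers, they can slide past each other, and the limit retains mass that should have been annihilated. Whether the scheme does this was left open in \cite{AMS}. The question is recalled in the literature on particles with annihilation, see \cite{vMM,vMPS}.

Our goal is to prove that
$$\mu_\tau\to\mu\ \text{ strongly in }L^1((0,T)\times\Om),\qquad\text{hence}\qquad \varrho=|\mu|\ \text{ in }\Om .$$
The limit is an entropy solution of \eqref{e-crs} and satisfies the energy identity. This is Theorem \ref{t-main}. It holds in every dimension $d\geq2$, for every $\lambda\geq0$ and for every finite signed measure as initial datum, even of infinite energy. The supports of the two signs need not be separated. As in \cite{AMS}, convergence is along subsequences; we make no claim about uniqueness of the limit.

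Other approximations of the signed equation have been studied. Masmoudi and Zhang \cite{MZ} solved a modified model, and Mainini \cite{M} studied two species without annihilation. Chemetov and Arruda \cite{CA} constructed solutions with $L^p$ data and flux boundary conditions, by vanishing viscosity and a kinetic formulation. These results do not concern the scheme of \cite{AMS}.

The proof has three ingredients. First, we show that a step of the scheme removes some mass and transports the remainder by two explicit maps. This gives entropy inequalities at every level of the density, valid for arbitrary measures and for every $\lambda$. Second, we deduce that oscillations cannot grow, in spite of annihilation and of exit through the boundary. Here we use Perthame's kinetic argument \cite{P} and the commutator lemma of DiPerna and Lions \cite{DL}. Kinetic arguments of this kind were applied to nonlocal velocities in \cite{PD,CA}; see \cite{BJ,CE} for another approach to compactness. Third, we show that a singular initial datum creates no oscillations. The reason is that the singular mass spreads at the largest density allowed by the scheme, which is asymptotically $1/t$.

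In Section \ref{s-scheme} we define the scheme and prove the discrete estimates. Section \ref{s-main} contains the convergence theorem in a bounded domain, and Section \ref{s-space} treats the whole space.

\section{The minimizing movement scheme for signed measures}\label{s-scheme}

\subsection{Notation and standard results}

Until Section \ref{s-space}, $\Om\subset\R^d$ is a bounded open set with smooth boundary and $d\geq2$. For a signed measure $\mu$, we write $\mu^\pm$ for its positive and negative parts and $\|\mu\|$ for its total variation. We identify absolutely continuous measures with their densities, and we extend densities on $\Om$ by zero. A formula containing $\pm$ stands for two formulas. We fix a bound $M$ for the total variation of the initial datum. Constants $C$ depend only on $\Om,M,\lambda$.

For $u\in L^\infty(\Om)$, elliptic regularity gives $\|h_u\|_{W^{2,p}}\leq C_p(1+\|u\|_p)$ for $1<p<\infty$. Taking $p=2d$, we find
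\begin{equation}\label{e-ell}
\|h_u\|_{C^1(\cOm)}\leq C(1+\|u\|_\infty^\theta)\quad\text{ if }\|u\|_1\leq M,\qquad \theta:=1-\frac1{2d}.
\end{equation}
Since $\nabla h_u\in W^{1,p}$ with $p>d$, this map is differentiable almost everywhere, and its differential is the weak Hessian $D^2h_u$, see \cite{EG}. We also use the following consequence of the area formula \cite[3.1.8, 3.2.5]{F}: if a map $S$ is differentiable at every point of a compact set $B$, then
\begin{equation}\label{e-area}
|S(B)|\leq\int_B|\det DS| .
\end{equation}

Let $\zeta_\eps$ be a standard even mollifier on $\R^d$. We recall the commutator lemma \cite[Lemma II.1]{DL}.

\begin{lemma}\label{l-DL}
Let $v\in W^{1,1}(\R^d;\R^d)$, and let $f\in L^\infty(\R^d)$ have compact support. Then $\dv(vf)*\zeta_\eps-\dv(v\,(f*\zeta_\eps))$ is bounded in $L^1$ by $C\|Dv\|_1\|f\|_\infty$, and tends to $0$ in $L^1$ as $\eps\to0$.
\end{lemma}

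A \emph{plan} is a finite positive measure on $\cOm\times\cOm$. Its cost is the integral of $|x-y|^2$. We perturb plans in two ways.

First, let $\gamma$ have second marginal $\pi$, and let $0\leq\eta\leq\pi$. The \emph{part of $\gamma$ ending in $\eta$} is the plan $\frac{d\eta}{d\pi}(y)\gamma$. This is the restriction of plans used in \cite[Section 2.1]{PR}.

Second, let $\mathsf P_s(y,\cdot)$ be the law at time $s$ of the Brownian motion with generator $\Delta$, started at $y$ and stopped on $\partial\Om$. To \emph{diffuse a plan for time $s$} is to replace each arrival point $y$ by a point with law $\mathsf P_s(y,\cdot)$. This preserves the first marginal. It acts on the interior part of the second marginal by the Dirichlet heat semigroup $e^{s\Delta}$. By optional stopping,
\begin{equation}\label{e-diff}
\int|x-z|^2\,\mathsf P_s(y,dz)\leq|x-y|^2+2ds .
\end{equation}
Recall that $e^{s\Delta}$ does not increase the total variation or the supremum norm, and that $\|e^{s\Delta}\nu\|_\infty\leq Cs^{-d/2}\|\nu\|$.

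\subsection{Definition of the scheme}

Give $H^{-1}(\Om)$ the norm dual to $(\int|\nabla g|^2+g^2)^{1/2}$. For a signed measure $\nu$ on $\cOm$, set
$$\mathcal E(\nu):=\frac12\big\|\nu|_\Om-1\big\|_{H^{-1}}^2\in[0,+\infty],\qquad \Phi_\lambda(\nu):=\frac\lambda2|\nu|(\Om)+\mathcal E(\nu).$$
If $u\in L^\infty(\Om)$, then $h_u-1$ can be approximated by functions in $C^\infty_c(\Om)$, both uniformly and in $H^1$. Hence, for every $\nu$,
\begin{equation}\label{e-expand}
\mathcal E(\nu)=\mathcal E(u)+\int(h_u-1)\,d(\nu-u)+\frac12\big\|\nu|_\Om-u\big\|^2_{H^{-1}} .
\end{equation}

Given a signed measure $\mu$ on $\Om$, let $\Gamma(\mu)$ be the set of pairs of plans $\gamma=(\gamma^+,\gamma^-)$ with first marginals $\mu^+,\mu^-$. We denote by $\nu_\gamma$ the second marginal of $\gamma^+-\gamma^-$, and by $c(\gamma)$ the cost of $\gamma^++\gamma^-$. The transport cost of \cite{AMS} is
$$\mathcal W_2^2(\nu,\mu)=\inf\{c(\gamma)\ |\ \gamma\in\Gamma(\mu),\ \nu_\gamma=\nu\}.$$
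Thus, minimizing $\Phi_\lambda+\frac1{2\tau}\mathcal W^2_2(\cdot,\mu)$ amounts to minimizing
$$\J(\gamma):=\Phi_\lambda(\nu_\gamma)+\frac{c(\gamma)}{2\tau}\qquad\text{over }\Gamma(\mu).$$

\begin{definition}\label{d-scheme}
Let $\mu_0$ be a signed measure on $\Om$ with $\|\mu_0\|\leq M$, and let $\tau\in(0,1]$. Set $u_0:=\mu_0$. For $n\geq1$, choose a minimizer $\gamma_n$ of $\J$ in $\Gamma(u_{n-1})$ and define
$$u_n:=\nu_{\gamma_n}|_\Om,\qquad h_n:=h_{u_n},\qquad \mu_n:=u_n+\sum_{j=1}^n\nu_{\gamma_j}|_{\partial\Om}.$$
For $t\in((n-1)\tau,n\tau]$, set $(u_\tau,h_\tau,\mu_\tau)(t):=(u_n,h_n,\mu_n)$. Also set $\mu_\tau(0):=\mu_0$.
\end{definition}

Mass that reaches the boundary is stored there and takes no part in later steps. The next proposition shows that the scheme is well defined.

\subsection{Structure of one step}

\begin{proposition}\label{p-step}
Let $\|\mu\|\leq M$. Then $\J$ has minimizers in $\Gamma(\mu)$. The measure $u:=\nu_\gamma|_\Om$ is the same for all of them, and it belongs to $L^\infty(\Om)$. Set $h:=h_u$ and $S^\pm:=\Id\pm\tau\nabla h$. Every minimizer has the form
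\begin{equation}\label{e-split}
\gamma^\pm=(S^\pm,\Id)\#u^\pm+\gamma_\ell^\pm ,
\end{equation}
where $\gamma_\ell^+,\gamma_\ell^-$ are plans whose second marginals coincide in $\Om$. Moreover, $I\pm\tau D^2h\geq0$ almost everywhere on $\{u^\pm>0\}$.
\end{proposition}

The plans $\gamma^\pm_\ell$ carry the mass that is lost, either by annihilation or through the boundary.

\begin{proof}
\step{1.} We first minimize under the constraint $-K\leq\nu_\gamma|_\Om\leq K$, with $K$ large. The admissible set is weakly compact. It is not empty, since all the mass can be sent to the boundary. As $\J$ is lower semicontinuous, a constrained minimizer $\gamma$ exists. Let $u:=\nu_\gamma|_\Om$, $h:=h_u$ and $g:=h-1$.

\step{2.} We prove that $|u|\leq K/2$, by a variant of the flow interchange technique of \cite{MMS}. Let $\eta:=(u-K/2)_+$, and diffuse for time $s$ the part of $\gamma^+$ ending in $\eta$. The new interior density is $u-\eta+e^{s\Delta}\eta$. It lies in $[-K,K]$, and its $L^1$ norm is at most $\|u\|_1$. Minimality, \eqref{e-diff} and \eqref{e-expand} give
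$$0\leq\int g\,(e^{s\Delta}\eta-\eta)+\frac12\|e^{s\Delta}\eta-\eta\|_{H^{-1}}^2+\frac{sd}\tau\int\eta .$$
Since $g\in H^2\cap H^1_0$ and $\Delta g=h-u$, the first term is $s\int\eta(h-u)+o(s)$. Since $\eta\in L^2$, the second is $o(s)$ by the spectral theorem. Hence
$$\int\eta\,(u-h-d/\tau)\leq0.$$
By \eqref{e-ell}, for large $K$ we have $\|h\|_\infty+d/\tau<K/2$. This forces $\eta=0$. The same argument applies to $(u^--K/2)_+$.

\step{3.} We remove the constraint. Define the convex functional
$$\mathcal L(\gamma'):=\int g\,d\nu_{\gamma'}+\frac\lambda2|\nu_{\gamma'}|(\Om)+\frac{c(\gamma')}{2\tau}.$$
By \eqref{e-expand}, for every $\gamma'\in\Gamma(\mu)$,
\begin{equation}\label{e-JL}
\J(\gamma')-\J(\gamma)=\mathcal L(\gamma')-\mathcal L(\gamma)+\frac12\big\|\nu_{\gamma'}|_\Om-u\big\|_{H^{-1}}^2 .
\end{equation}
Suppose that $\nu_{\gamma'}|_\Om$ is bounded. By Step 2, $\gamma+r(\gamma'-\gamma)$ satisfies the constraint for small $r>0$. Inserting it in \eqref{e-JL} and letting $r\to0$, we get $\mathcal L(\gamma')\geq\mathcal L(\gamma)$. For a general $\gamma'$, we apply this to $\gamma'$ diffused for time $s$, and let $s\to0$ using \eqref{e-diff}. Thus $\gamma$ minimizes $\mathcal L$ on all of $\Gamma(\mu)$.

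By \eqref{e-JL}, $\gamma$ also minimizes $\J$ on $\Gamma(\mu)$. Moreover, every minimizer of $\J$ has interior density $u$ and minimizes $\mathcal L$.

\step{4.} Let $\gamma$ now be any minimizer. The second marginal of $\gamma^\pm$ dominates $u^\pm$. Let $\hat\gamma^\pm$ be the part of $\gamma^\pm$ ending in $u^\pm$, and let $\gamma^\pm_\ell:=\gamma^\pm-\hat\gamma^\pm$. The second marginals of $\gamma_\ell^\pm$ coincide in $\Om$.

Fix $z\in\cOm$. Redirect to $z$ the restriction of $\hat\gamma^\pm$ to the set of pairs $(x,y)$ such that
$$\pm h(z)+\frac{|x-z|^2}{2\tau}<\pm h(y)+\frac{|x-y|^2}{2\tau}.$$
This does not increase $|\nu_\gamma|(\Om)$. It would therefore decrease $\mathcal L$, unless that set is $\hat\gamma^\pm$-negligible. Let $z$ range over a countable dense set. We find that, for $\hat\gamma^\pm$-almost every $(x,y)$, the point $y\in\Om$ minimizes $\pm h+|x-\cdot|^2/(2\tau)$ on $\cOm$. The first order condition is $x=S^\pm(y)$, which gives \eqref{e-split}. Where $\nabla h$ is differentiable, the second order condition is $I\pm\tau D^2h(y)\geq0$.
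\end{proof}

We now derive the discrete entropy inequalities. For related estimates on Jacobians in minimizing movements, see \cite{AS,AMS,CS}.

\begin{proposition}\label{p-level}
In the setting of Proposition \ref{p-step}, let $\Lambda^\pm:=\exp(\tau(\pm h-u^\pm))$. The following properties hold:\\
1. Almost everywhere on $\{u^\pm>0\}$, we have $u^\pm\leq d/\tau\pm h$. If $\mu$ is bounded, then also $u^\pm\leq\|\mu\|_\infty\Lambda^\pm$.\\
2. For every $k\geq0$ and every continuous $\psi\geq0$ on $\R^d$,
\begin{equation}\label{e-level}
\int_{\{u^\pm>k\}}\psi(S^\pm(y))\,(u^\pm-k\Lambda^\pm)\,dy\leq\int\psi\,d(\mu^\pm-k\,dx)^+ .
\end{equation}
\end{proposition}

\begin{proof}
Choose a Borel subset $Z$ of full measure in $\{u^\pm>0\}$ on which $S^\pm$ is differentiable, with differential $I\pm\tau D^2h\geq0$, and on which $\pm\Delta h=\pm h-u^\pm$. Taking the trace gives the first bound. Since $1+a\leq e^a$, we also have $0\leq\det DS^\pm\leq\Lambda^\pm$ on $Z$.

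Let $B\subset Z$ be compact. By \eqref{e-split} we have $S^\pm\#u^\pm\leq\mu^\pm$. Together with \eqref{e-area}, this gives
$$\int_Bu^\pm\leq\mu^\pm(S^\pm(B)),\qquad |S^\pm(B)|\leq\int_B\Lambda^\pm .$$
The second bound in Property 1 follows. We also obtain
$$\int_B(u^\pm-k\Lambda^\pm)\leq(\mu^\pm-k\,dx)^+(S^\pm(B)).$$
Given a Borel set $A$, exhaust $Z\cap\{u^\pm>k\}\cap(S^\pm)^{-1}(A)$ by compact sets $B$, up to a null set. This proves \eqref{e-level} for $\psi=\one_A$, hence for all $\psi\geq0$.
\end{proof}

\subsection{Estimates along the scheme}

The first estimate below is a discrete, signed version of the bound $1/t$ known for positive solutions \cite{LZ,SV}. We will need its sharp constant.

\begin{proposition}\label{p-est}
The following properties hold for $t>0$:\\
1. We have $\|\mu_\tau(t)\|\leq M$, $\|u_\tau(t)\|_\infty\leq C(1+t^{-1})$ and $\|h_\tau(t)\|_{C^1}\leq C(1+t^{-\theta})$. Moreover,
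$$\limsup_{\tau\to0}\|u_\tau(t)\|_\infty\leq b(t)$$
for a nonincreasing function $b$ such that $t\,b(t)\to1$ as $t\to0$.\\
2. For $\psi\in C_c^2(\R^d)$ and $t_\tau:=\tau\lceil t/\tau\rceil$,
\begin{equation}\label{e-approx}
\Big|\int\psi\,d(\mu_\tau(t)-\mu_0)+\int_0^{t_\tau}\!\!\int_\Om|u_\tau|\,\nabla h_\tau\cdot\nabla\psi\Big|\leq C\|\psi\|_{C^2}\,\tau^{1/(d+2)} .
\end{equation}
3. For $t\leq1$, $k\geq0$ and $0\leq\psi\in C^1_c(\R^d)$,
\begin{equation}\label{e-init}
\int\psi\,(u^\pm_\tau(t)-k)_+\leq\int\psi\,d(\mu_0^\pm-k\,dx)^++C\|\psi\|_{C^1}(t+\tau)^{1-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Property 1.} By \eqref{e-split}, the plans $\gamma^\pm_{n,\ell}$ together have mass $\|u_{n-1}\|-\|u_n\|$. Thus the total mass lost is at most $M$, and $\|\mu_n\|\leq M$.

Let $a_n:=\|u_n\|_\infty$. Fix $\eps\in(0,1)$ and set $\tau':=(1-\eps)\tau$. By \eqref{e-ell}, there is $L_\eps$ such that $a_n>L_\eps$ implies $\|h_n\|_\infty\leq\eps a_n$. In that case, Proposition \ref{p-level} gives
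$$\tau'a_n\leq d,\qquad\text{and}\qquad a_n(1+\tau'a_n)\leq a_ne^{\tau'a_n}\leq a_{n-1}\quad\text{if }n\geq2 .$$
Define positive numbers $q_n$ by $q_1=d$ and $q_n(1+q_n)=q_{n-1}$. Induction gives $a_n\leq\max\{L_\eps,q_n/\tau'\}$. Since
$$\frac1{q_n}-\frac1{q_{n-1}}=\frac1{1+q_n},$$
we have $q_n\leq(d+1)/n$, and then $nq_n\to1$. The choice $\eps=1/2$ gives the uniform bound on $u_\tau$, and \eqref{e-ell} gives the one on $h_\tau$. Finally, take $b(t):=\inf_\eps\max\{L_\eps,((1-\eps)t)^{-1}\}$.

{\bf Property 2.} For $n\geq2$, comparison with the identity plans gives
$$c(\gamma_n)+2\tau\Phi_\lambda(u_n)\leq2\tau\Phi_\lambda(u_{n-1}).$$
For $n=1$, compare with the identity plans diffused for time $s$. Since $\Phi_\lambda(e^{s\Delta}\mu_0)\leq C(1+s^{-d/2})$ and $\Phi_\lambda\geq0$, we obtain
\begin{equation}\label{e-cost}
\sum_nc(\gamma_n)\leq2dMs+C\tau(1+s^{-d/2})\leq C\tau^{2/(d+2)}\qquad\text{for }s=\tau^{2/(d+2)} .
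\end{equation}
Now write
$$\int\psi\,d(\mu_n-\mu_{n-1})=\int(\psi(y)-\psi(x))\,d(\gamma_n^+-\gamma_n^-)$$
and use \eqref{e-split}. By Taylor's formula, the transported parts contribute $-\tau\int|u_n|\nabla h_n\cdot\nabla\psi$, with an error of at most $C\|\psi\|_{C^2}c(\gamma_n)$. By the Cauchy--Schwarz inequality, the lost parts of all the steps together contribute at most $\|\nabla\psi\|_\infty(M\sum_nc(\gamma_n))^{1/2}$. This proves \eqref{e-approx}.

{\bf Property 3.} Since $\tau\|h_n\|_\infty\leq C$, we have $\Lambda^\pm\leq1+C\tau\|h_n\|_\infty$ at step $n$. Also $|S^\pm-\Id|\leq\tau\|\nabla h_n\|_\infty$ and $k\,|\{u_n^\pm>k\}|\leq M$. Therefore \eqref{e-level} gives
$$\int\psi\,(u_n^\pm-k)_+\leq\int\psi\,d(u^\pm_{n-1}-k\,dx)^++C\tau\|\psi\|_{C^1}\|h_n\|_{C^1}.$$
Sum over $n$ and use Property 1.
\end{proof}

\section{The limit of the scheme is an entropy solution}\label{s-main}

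We can now state the main theorem.

\begin{theorem}\label{t-main}
Let $\lambda\geq0$ and let $\mu_0$ be a finite signed measure on $\Om$. Every sequence $\tau\to0$ has a subsequence along which
$$u_\tau\to u\ \text{ in }L^1((0,T)\times\Om)\ \text{ for all }T>0,\qquad \mu_\tau(t)\rightharpoonup\mu(t)\ \text{ for all }t\geq0 .$$
For $t>0$ we have $\mu(t)|_\Om=u(t)$ and $\|u(t)\|_\infty\leq C(1+t^{-1})$. With $h(t):=h_{u(t)}$, the following properties hold:\\
1. For all $t\geq0$ and $\psi\in C^2_c(\R^d)$,
\begin{equation}\label{e-weak}
\int\psi\,d\mu(t)-\int\psi\,d\mu_0=-\int_0^t\!\!\int_\Om|u|\,\nabla h\cdot\nabla\psi .
\end{equation}
2. For all $k\geq0$, in the sense of distributions on $(0,\infty)\times\R^d$,
\begin{equation}\label{e-entropy}
\partial_t(u^\pm-k)_+\mp\dv\big((u^\pm-k)_+\nabla h\big)+k\,(u^\pm\mp h)\,\one_{\{u^\pm>k\}}\leq0 .
\end{equation}
3. For $0<s<t$, and also for $s=0$ if $\mathcal E(\mu_0)<\infty$,
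$$\mathcal E(\mu(t))+\int_s^t\!\!\int_\Om|u|\,|\nabla h|^2=\mathcal E(\mu(s)).$$
\end{theorem}

\begin{remark}
Formula \eqref{e-weak} is \eqref{e-ams} with $\varrho=|\mu|$. Inside $\Om$, given \eqref{e-weak}, the inequalities \eqref{e-entropy} are Kru\v{z}kov's entropy conditions for the flux $-|u|\nabla h$. On $\partial\Om$, they say that nothing enters the domain. The parameter $\lambda$ does not appear in these equations.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t-main}]
We proceed in five steps. The first two describe the weak limits. Steps 3 and 4 show that there are no oscillations, and Step 5 concludes.

\step{1.} We extract weak limits. By Proposition \ref{p-est}, the inner integral in \eqref{e-approx} is bounded at time $t$ by $C\|\nabla\psi\|_\infty(1+t^{-\theta})$, which is integrable near $0$. The Arzel\`a--Ascoli theorem, applied for a countable dense set of functions $\psi$, gives a subsequence with $\mu_\tau(t)\rightharpoonup\mu(t)$ for all $t$. For each $t>0$, the densities $u_\tau(t)$ converge weakly-$*$ in $L^\infty$ to $u(t):=\mu(t)|_\Om$. Hence $h_\tau(t)\to h(t)$ in $C^1(\cOm)$.

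After a further extraction,
$$\one_{\{u^\pm_\tau(t,x)>k\}}\rightharpoonup F^\pm(t,x,k)\qquad\text{weakly-$*$ in }L^\infty((0,\infty)\times\R^d\times(0,\infty)).$$
The functions $F^\pm$ are nonnegative and nonincreasing in $k$. They vanish if $x\notin\Om$ or $k>b(t)$, and they satisfy
\begin{equation}\label{e-sum}
F^++F^-\leq1 .
\end{equation}
Define
$$H^\pm(t,x,k):=\int_k^\infty F^\pm(t,x,k')\,dk',\qquad\varrho^\pm(t,x):=H^\pm(t,x,0).$$
These are the weak limits of $(u_\tau^\pm-k)_+$ and $u^\pm_\tau$, respectively. In particular $u=\varrho^+-\varrho^-$. Passing to the limit in \eqref{e-approx}, we get
\begin{equation}\label{e-relaxed}
\int\psi\,d\mu(t)-\int\psi\,d\mu_0=-\int_0^t\!\!\int_\Om(\varrho^++\varrho^-)\,\nabla h\cdot\nabla\psi .
\end{equation}
We will prove that the defect
$$D(t):=\sum_\pm\int_{\R^d}\int_0^\infty F^\pm(1-F^\pm)\,dk\,dx$$
vanishes for almost every $t$.

\step{2.} We derive inequalities for $H^\pm$. Using a bounded linear extension operator, extend $-\nabla h(t)$ to a field $v(t)\in W^{1,2}(\R^d;\R^d)$ supported in a fixed ball. Its norm is locally bounded for $t>0$. Set $v^\pm:=\pm v$, so that $\dv v^\pm=\pm u\mp h$ in $\Om$.

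Let $\varphi(t,x,k)\geq0$ be smooth, with compact support in $(0,\infty)\times\R^d\times(0,\infty)$. Apply \eqref{e-level} at step $n$ with $\psi=\varphi(n\tau,\cdot,k)$. At the relevant times, $u_n$ and $\|h_n\|_{C^1}$ are uniformly bounded. Hence
$$\psi(S^\pm)=\psi\pm\tau\nabla h_n\cdot\nabla\psi+O(\tau^2),\qquad 1-\Lambda^\pm=\tau(u_n^\pm\mp h_n)+O(\tau^2).$$
Sum over $n$, integrate in $k$ and let $\tau\to0$. The weak limit of $u_\tau^\pm\one_{\{u_\tau^\pm>k\}}$ is $H^\pm+kF^\pm$, so we obtain
$$\partial_tH^\pm+\dv(v^\pm H^\pm)+k\,(H^\pm+kF^\pm\mp hF^\pm)\leq0 .$$
We have $\pm u\leq\varrho^\pm\leq H^\pm+k$ and $0\leq F^\pm\leq1$. Therefore $\pm uF^\pm\leq H^\pm+kF^\pm$. This is where the repulsive sign of the interaction matters. It gives the closed inequality
\begin{equation}\label{e-kin}
\partial_tH^\pm+\dv(v^\pm H^\pm)+kF^\pm\dv v^\pm\leq0\qquad\text{on }(0,\infty)\times\R^d\times(0,\infty).
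\end{equation}
Letting $k\to0$, we find positive measures $\sigma^\pm$ on $(0,\infty)\times\cOm$ such that
\begin{equation}\label{e-sigma}
\partial_t\varrho^\pm+\dv(v^\pm\varrho^\pm)=-\sigma^\pm\qquad\text{on }(0,\infty)\times\R^d .
\end{equation}
Their masses are at most $M$, because $0\leq\int\varrho^\pm(t)\leq M$. By \eqref{e-relaxed}, they coincide in $(0,\infty)\times\Om$. We write
$$\sigma^\pm=\sigma+\sigma^\pm_\partial ,$$
with $\sigma$ concentrated on $(0,\infty)\times\Om$ and $\sigma_\partial^\pm$ on $(0,\infty)\times\partial\Om$.

\step{3.} We prove that $D'\leq0$ in the sense of distributions on $(0,\infty)$. We work on a compact time interval, on which $F^\pm$ have bounded support in $(x,k)$. We drop the sign $\pm$ when treating one sign at a time.

\step{3.1.} We regularize first in $k$. Let $\delta\in(0,1/2)$, and let $\xi$ be a smooth probability density supported in $(1-\delta,1+\delta)$. Set
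$$F_\delta(k):=\int F(ks)\,\xi(s)\,ds,\qquad H_\delta(k):=\int_k^\infty F_\delta=\int\frac{H(ks)}s\,\xi(s)\,ds .$$
The function $F_\delta$ is smooth and nonincreasing in $k>0$, and $k\partial_kF_\delta$ is bounded. Also $H_\delta(0)=c_\delta\varrho$, where $c_\delta:=\int\xi(s)s^{-1}ds$. Write \eqref{e-kin} at the level $ks$, divide by $s$ and average. This shows that $(H_\delta,F_\delta)$ satisfies \eqref{e-kin} for every $k>0$.

Let $D_\delta$ be defined as $D$, with $F_\delta^\pm$ in place of $F^\pm$. By monotonicity, $\int|F(ks)-F(k)|\,dk=|1-s^{-1}|\varrho$. Hence $|D_\delta-D|\leq C\delta$, and it is enough to prove that $D_\delta'\leq0$.

Denote by a tilde the convolution with $\zeta_\eps$ in $x$ and with a mollifier of width $\eps'$ in $t$. We write $\tilde F$ for the convolution of $F_\delta$, and define
$$m:=-\big(\partial_tH_\delta+\dv(vH_\delta)+kF_\delta\dv v\big)^{\sim}\geq0,\qquad A:=\dv(vF_\delta)-\partial_k(kF_\delta)\dv v .$$
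Then $m$ is Lipschitz in $k$, and
$$\partial_t\tilde F+\tilde A=\partial_km,\qquad m^\pm|_{k=0}=c_\delta\tilde\sigma^\pm .$$
Multiply the equation by $1-2\tilde F$ and integrate. We have $\iint\tilde A\,dk\,dx=0$ and $m\,\partial_k\tilde F\leq0$. An integration by parts in $k$ thus gives
\begin{equation}\label{e-defect}
\frac d{dt}\iint\tilde F^\pm(1-\tilde F^\pm)\,dk\,dx\leq2\iint\tilde F^\pm\tilde A^\pm\,dk\,dx+c_\delta\int\big(2\tilde F^\pm|_{k=0^+}-1\big)\,\tilde\sigma^\pm\,dx .
\end{equation}
We will let $\eps'\to0$ and then $\eps\to0$.

\step{3.2.} We show that the first term on the right of \eqref{e-defect} disappears. Put $G:=F_\delta*\zeta_\eps$. As $\eps'\to0$, that term tends to $2\iint G\,(A*\zeta_\eps)$ in $L^1_{loc}(dt)$. By Lemma \ref{l-DL} and dominated convergence,
$$A*\zeta_\eps=\dv(vG)-\partial_k(kG)\dv v+r_\eps,\qquad r_\eps\to0\ \text{ in }L^1(dt\,dx\,dk).$$
For the second summand of $A$, we have only used that $\partial_k(kF_\delta)$ is bounded and that $\dv v$ is integrable. The two main terms cancel, because
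$$\int G\dv(vG)\,dx=\frac12\int G^2\dv v\,dx,\qquad\int_0^\infty G\,\partial_k(kG)\,dk=\frac12\int_0^\infty G^2\,dk .$$

\step{3.3.} We add the last terms of \eqref{e-defect} for the two signs. By \eqref{e-sum}, the interior measure $\sigma$ contributes
$$2c_\delta\int\big(\tilde F^+|_{k=0^+}+\tilde F^-|_{k=0^+}-1\big)\,\tilde\sigma\,dx\leq0 .$$
For the boundary measures, we use $\tilde F^\pm\leq\one_\Om*\zeta_\eps$. After integration against a test function $\phi(t)\geq0$, their contribution is at most
$$2Mc_\delta\|\phi\|_\infty\,\sup_{\partial\Om}\big(2\,\one_\Om*\zeta_\eps*\zeta_\eps-1\big)_+ .$$
The kernel $\zeta_\eps*\zeta_\eps$ is even and $\partial\Om$ is smooth. Hence $\one_\Om*\zeta_\eps*\zeta_\eps\to1/2$ uniformly on $\partial\Om$, and this contribution vanishes in the limit. We conclude that $D'_\delta\leq0$, and so $D'\leq0$.

\step{4.} We prove that $D(t)\to0$ as $t\to0$, outside a null set of times. Write the Lebesgue decomposition
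$$\mu_0^\pm=f^\pm\,dx+\mu_s^\pm .$$
By \eqref{e-init}, and by using a countable dense set of pairs $(\psi,k)$, for almost every $t\leq1$ we have
\begin{equation}\label{e-init2}
\int\psi\,H^\pm(t,x,k)\,dx\leq\int\psi\,d(\mu_0^\pm-k\,dx)^++C\|\psi\|_{C^1}t^{1-\theta}\qquad\text{for all }k\geq0,\ 0\leq\psi\in C_c^1(\R^d).
\end{equation}
In this step we only consider times at which \eqref{e-init2} and the properties of $F^\pm$ from Step 1 hold, and which are Lebesgue points of the maps $t\mapsto\varrho^\pm(t)\in L^1(\R^d)$.

\step{4.1.} We identify the initial traces. By \eqref{e-init2} with $k=0$, any weak limits $\pi^\pm$ of $\varrho^\pm(t)$ along a sequence $t\to0$ satisfy $\pi^\pm\leq\mu_0^\pm$. By \eqref{e-relaxed}, $\pi^+-\pi^-=\mu_0$ in $\Om$. Since $\mu_0^+\perp\mu_0^-$, it follows that
\begin{equation}\label{e-trace}
\varrho^\pm(t)\rightharpoonup\mu_0^\pm\qquad\text{as }t\to0 .
\end{equation}
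Fix a sign, and drop it from $F,H,\varrho,v,f,\mu_s$. Let $F_0$ be a weak-$*$ limit of $F(t)$ along a sequence $t\to0$. Since $\int_0^kF=\varrho-H(k)$, formulas \eqref{e-init2} and \eqref{e-trace} give
$$\int_0^kF_0(x,k')\,dk'\geq\min\{f(x),k\}\qquad\text{for almost every $x$ and all $k$}.$$
As $F_0\leq1$, this forces $F_0=1$ almost everywhere on $\{k<f(x)\}$. The function $\chi:=\one_{\{0<k<f(x)\}}$ is integrable, hence
\begin{equation}\label{e-ac}
\iint\chi\,(1-F(t))\,dk\,dx\to0\qquad\text{as }t\to0 .
\end{equation}

\step{4.2.} We show that the singular mass remains concentrated, in the following sense:
\begin{equation}\label{e-sing}
\liminf_{T\to0}\int\Big(\varrho(T)-\frac1{2T}\Big)_+dx\geq\frac12\|\mu_s\| .
\end{equation}
Fix $T\leq1$, and set $\kappa(t):=1/(t+T)$ and $Y(t):=\int(\varrho(t)-\kappa(t))_+\,dx$. Let $\Sigma$ be the time marginal of the measure $\sigma^\pm$ for the chosen sign.

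Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'\leq1$. Mollify \eqref{e-sigma} as in Step 3, multiply by $\beta'(\tilde\varrho-\kappa)$ and integrate in $x$. By Lemma \ref{l-DL} and $\kappa'=-\kappa^2$, in the limit we obtain
$$\frac d{dt}\int\beta\geq-\int(\varrho\beta'-\beta)\dv v+\kappa^2\int\beta'-\Sigma ,$$
where $\beta$ and $\beta'$ are evaluated at $\varrho-\kappa$. Now let $\beta'$ increase to $\one_{(0,\infty)}$. Since $\dv v\leq\varrho+\|h\|_\infty$ in $\Om$ and $\kappa\,|\{\varrho>\kappa\}|\leq M$, we get
$$Y'\geq-\kappa\int_{\{\varrho>\kappa\}}(\dv v-\kappa)\,dx-\Sigma\geq-\kappa Y-M\|h\|_\infty-\Sigma .$$
Multiplying by $t+T$ and integrating over $(0,T)$ gives
$$Y(T)\geq\frac12\liminf_{t\to0}Y(t)-M\int_0^T\|h\|_\infty\,dt-\Sigma((0,T]).$$
The last two terms tend to $0$ with $T$, because $\theta<1$ and $\Sigma$ is a finite measure on $(0,\infty)$.

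For every $\psi\in C_c(\R^d)$ with $0\leq\psi\leq1$, formula \eqref{e-trace} gives
$$\liminf_{t\to0}Y(t)\geq\int\psi\,d\mu_s-\frac1T\int\psi\,dx .$$
Since $\mu_s$ is singular, the supremum of the right-hand side over $\psi$ is $\|\mu_s\|$. This proves \eqref{e-sing}.

\step{4.3.} We estimate the defect at time $T$. Let $U:=\{\varrho(T)>1/(2T)\}$. Then $|U|\leq2MT$, and so $\int_Uf\to0$ as $T\to0$. On $U$, we use the upper bound for the density:
$$\int_0^\infty F(1-F)\,dk\leq\int_0^{b(T)}(1-F)\,dk=b(T)-\varrho .$$
Outside $U$, we compare with the absolutely continuous part of the datum:
$$\int_0^\infty F(1-F)\,dk\leq\int_0^\infty|F-\chi|\,dk=\varrho-f+2\int_0^\infty\chi(1-F)\,dk .$$
By \eqref{e-trace}, we have $\int(\varrho(T)-f)\to\|\mu_s\|$. Integrating the two bounds and using \eqref{e-ac}, we find
\begin{align*}
\iint F(1-F)\,dk\,dx&\leq\int_U\big(b(T)-2\varrho(T)\big)\,dx+\|\mu_s\|+o(1)\\
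&=\Big(b(T)-\frac1T\Big)|U|-2\int\Big(\varrho(T)-\frac1{2T}\Big)_+dx+\|\mu_s\|+o(1).
\end{align*}
The first term tends to $0$, since $Tb(T)\to1$. By \eqref{e-sing}, the upper limit of the remaining terms is at most $0$. This holds for both signs, so $D(T)\to0$.

\step{5.} We conclude. By Steps 3 and 4, $D=0$ almost everywhere. Thus $F^\pm$ only take the values $0$ and $1$. By monotonicity, $F^\pm=\one_{\{k<\varrho^\pm\}}$. By \eqref{e-sum} we get $\varrho^+\varrho^-=0$, that is, $\varrho^\pm=u^\pm$.

For $0<s<T$, weak convergence now gives
$$\int_s^T\!\!\int|u^\pm_\tau-u^\pm|=\int_s^T\!\!\iint\Big(\one_{\{u^\pm_\tau>k\}}+F^\pm-2F^\pm\one_{\{u^\pm_\tau>k\}}\Big)\longrightarrow2\int_s^T\!\!\iint F^\pm(1-F^\pm)=0 .$$
The interval $(0,s)$ contributes at most $2Ms$. Hence $u_\tau\to u$ in $L^1((0,T)\times\Om)$.

Formula \eqref{e-relaxed} becomes \eqref{e-weak}. Formula \eqref{e-kin} becomes \eqref{e-entropy} for almost every $k$, and then for every $k\geq0$ by right continuity.

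By \eqref{e-weak}, $u$ is locally Lipschitz from $(0,\infty)$ to $H^{-1}(\Om)$, with derivative $\dv(|u|\nabla h)$. Then \eqref{e-expand} gives $\frac d{dt}\mathcal E(u)=-\int|u||\nabla h|^2$, which is Property 3 for $s>0$. If $\mathcal E(\mu_0)<\infty$, then $\Phi_\lambda(u_n)\leq\Phi_\lambda(\mu_0)$ for all $n$, and so $\Phi_\lambda(u(s))\leq\Phi_\lambda(\mu_0)$. Both terms of $\Phi_\lambda$ are lower semicontinuous. Therefore $\mathcal E(u(s))\to\mathcal E(\mu_0)$ as $s\to0$, and Property 3 holds for $s=0$.
\end{proof}

\section{The equation in the whole space}\label{s-space}

In this section we consider the model
$$\partial_tu=\dv(|u|\nabla h_u)\quad\text{in }\R^d,\qquad h_u:=N*u,$$
where $N$ is the fundamental solution of $-\Delta$. For $d=2$, this is the whole-plane model considered in \cite{AMS}.

We first define the energy for general measures. Let $\mu_0$ be a finite signed measure with compact support. Fix $u_*\in C^\infty_c(\R^d)$ with $\int u_*=\mu_0(\R^d)$, and let $h_*:=N*u_*$. If $|\nu|$ has finite mass and second moment, and $\nu(\R^d)=\mu_0(\R^d)$, set
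$$\mathcal E(\nu):=\frac12\int h_*u_*+\int h_*\,d(\nu-u_*)+\frac12\|\nu-u_*\|^2_{\dot H^{-1}} .$$
For bounded $\nu$, this is the Coulomb energy $\frac12\int h_\nu\nu$. We define $\Phi_\lambda$, $\J$ and the scheme as before, with $\Om=\R^d$ and with plans of finite cost. There is no boundary, so $\mu_\tau=u_\tau$.

\begin{theorem}\label{t-space}
Let $d\geq2$ and $\lambda\geq0$, and let $\mu_0$ be a compactly supported finite signed measure on $\R^d$. Then the scheme is well defined. The conclusions of Theorem \ref{t-main} hold with $\Om=\R^d$, and with $u^\pm\mp h$ replaced by $u^\pm$ in \eqref{e-entropy}.
\end{theorem}

\begin{proof}
\step{1.} We prove Propositions \ref{p-step} and \ref{p-level} for a compactly supported $\mu$ with $\mu(\R^d)=\mu_0(\R^d)$. Plans are now diffused by the free Brownian motion. For bounded $u$ with finite mass and second moment, we have $h_u\in W^{2,p}_{loc}$ for all $p<\infty$, and
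$$\|\nabla h_u\|_\infty\leq C\|u\|_1^{1/d}\|u\|_\infty^{1-1/d}.$$
This estimate replaces \eqref{e-ell}. Formula \eqref{e-expand} holds with $h_u$ in place of $h_u-1$ and with the $\dot H^{-1}$ norm. Indeed, it is clear for bounded $\nu$. In general, apply it to $e^{s\Delta}\nu$ and let $s\to0$, using that $h_u$ and $h_*$ are Lipschitz.

In Step 1 of the proof of Proposition \ref{p-step}, the admissible set contains the identity plans diffused for time $1$, provided that $K$ is large. Moreover,
$$\int h_*\,d\nu_\gamma\geq\int h_*\,d\mu-\|\nabla h_*\|_\infty\big(Mc(\gamma)\big)^{1/2}.$$
Thus minimizing sequences have bounded cost. They are tight, and $\int h_*\,d\nu_\gamma$ passes to the limit along them. Hence a constrained minimizer exists.

In Step 2, take $g=h$. Since $\Delta h=-u\in L^2$, we have $\int h\,(e^{s\Delta}\eta-\eta)=-s\int u\eta+o(s)$. By Plancherel's theorem, $\|e^{s\Delta}\eta-\eta\|^2_{\dot H^{-1}}=o(s)$. So $|u|\leq K/2$ as soon as $K>2d/\tau$. Steps 3 and 4 are unchanged. Proposition \ref{p-level} follows, with $\Lambda^\pm=e^{-\tau u^\pm}$ and $u^\pm\leq d/\tau$.

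By \eqref{e-split}, the support of $u$ lies within distance $\tau\|\nabla h\|_\infty$ of that of $\mu$. In particular it is compact, and the step can be iterated.

\step{2.} We prove Proposition \ref{p-est} on a bounded interval $[0,T]$, with constants that may depend on $T$ and $\mu_0$. The proofs of Properties 1 and 3 apply with $\|\nabla h_n\|_\infty$ in place of $\|h_n\|_{C^1}$, since $h_n$ no longer appears in $\Lambda^\pm$.

The sum $\sum_{n\tau\leq T+1}\tau\|\nabla h_n\|_\infty$ is bounded independently of $\tau$. Hence all the corresponding $u_n$ are supported in a fixed ball $B_R$. It follows that $\Phi_\lambda(u_n)\geq-C$ for these $n$. Also $\Phi_\lambda(e^{s\Delta}\mu_0)\leq C(1+s^{-d/2})$ for $s\leq1$, by Plancherel's theorem. Thus \eqref{e-cost} holds for the sum over $n\tau\leq T+1$, and Property 2 follows.

\step{3.} We repeat the proof of Theorem \ref{t-main} on $(0,T)$, with $\Om:=B_{R+1}$. For each $t>0$, local elliptic estimates give $\nabla h_\tau(t)\to\nabla h(t)$ uniformly on $\cOm$, and they bound $\nabla h(t)$ in $W^{1,2}(\Om)$. Now $\dv v^\pm=\pm u$ in $\Om$, so the terms containing $h$ without derivatives are absent. Also $\sigma_\partial^\pm=0$. The energy identity is obtained with $\dot H^{-1}$ in place of $H^{-1}$. A diagonal argument in $T$ completes the proof.
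\end{proof}

\end{document}
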